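\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\oD}{\overline D}
\newcommand{\oO}{\overline\Omega}

\title{A short proof of nonuniqueness\\ for Calder\'on's inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Greenleaf, Lassas and Uhlmann showed that blowing up a point turns a regular
conductivity into a singular one with the same Dirichlet-to-Neumann map. We
prove their theorem, under weaker hypotheses, by Cramer's rule and two
integrations by parts. Neither a removable singularity theorem nor a matching
of currents across the singular surface is needed.

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. By a
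conductivity we mean a measurable function $\sigma$ on $\Omega$ whose values
are real symmetric positive semi-definite matrices. The potential produced by
a real voltage $f\in H^{1/2}(\p\Omega)$ is a solution of
\begin{equation}\label{bvp}
v\in H^1(\Omega),\qquad \sigma\nabla v\in L^2(\Omega),\qquad
\nabla\cdot\sigma\nabla v=0\ \text{ in }\mathcal D'(\Omega),\qquad
v|_{\p\Omega}=f .
\end{equation}
When there is exactly one solution, the Dirichlet-to-Neumann map sends $f$ to
the normal trace $\Lambda_\sigma f=\nu\cdot\sigma\nabla v|_{\p\Omega}$ of the
current. This is the element of $H^{-1/2}(\p\Omega)$ given by
\begin{equation}\label{dn}
\langle\Lambda_\sigma f,\varphi|_{\p\Omega}\rangle
=\int_\Omega\sigma\nabla v\cdot\nabla\varphi,
\qquad \varphi\in C^\infty(\oO).
\end{equation}
Call a conductivity \emph{regular} if it is smooth and positive definite on
$\oO$. In that case (\ref{bvp}) has a unique solution, which is smooth in
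$\Omega$ and is bounded if $f$ is bounded
\cite[Theorems 8.1, 8.3 and Corollary 8.11]{GT}. We use no other elliptic
theory.

A diffeomorphism $F$ with inverse $G$ carries a conductivity $\gamma$ to
\begin{equation}\label{push}
F_*\gamma=|\det dG|\,(dG)^{-1}\,(\gamma\circ G)\,(dG)^{-T}.
\end{equation}
It carries a Riemannian metric $g$ to $F_*g=(dG)^T(g\circ G)\,dG$. Thus, if
$\gamma=(\det g)^{1/2}g^{-1}$ is the conductivity of $g$, then $F_*\gamma$ is
the conductivity of $F_*g$. As Tartar observed, diffeomorphisms of $\oO$ that
fix the boundary do not change $\Lambda_\gamma$. The anisotropic form of
Calder\'on's problem \cite{C} asks whether this is the only ambiguity.
Greenleaf, Lassas and Uhlmann proved that for singular conductivities it is
not.

\begin{theorem}[{\cite[Theorem 3]{GLU}}]\label{glu}
Let $n\ge3$, let $g$ be a metric on $\Omega$, let $D\subset\subset\Omega$ be
open with smooth boundary, and let $y\in D$. Suppose that
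$F:\Omega\setminus\{y\}\to\Omega\setminus\oD$ is a $C^\infty$-diffeomorphism
with $F|_{\p\Omega}=\mathrm{Id}$ and that, for some $c_0,c_1>0$,
\begin{equation}\label{old}
dF(x)\ge c_0I,\qquad \det dF(x)\ge c_1|x-y|^{-1}.
\end{equation}
Extend $F_*g$ by any positive definite metric in $D$. Let $\hs$ be the
conductivity of this extension and $\gamma$ that of $g$. Then the boundary
value problem for $\hs$ is uniquely solvable, and
$\Lambda_{\hs}=\Lambda_\gamma$.
\end{theorem}

As usual, $g$, $F$ and $F^{-1}$ are understood to be smooth and nondegenerate
up to $\p\Omega$. The boundary value problem, as defined in
\cite[(11) and the sentence following it]{GLU}, is (\ref{bvp}) with the
further requirement $v\in L^\infty(\Omega)$. That requirement can only be met
when $f$ is bounded. We shall solve (\ref{bvp}) uniquely for every $f$, and the
solution will be bounded whenever $f$ is.

The proof in \cite{GLU} first identifies the potential outside $D$ by showing
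that a point is a removable singularity for bounded harmonic functions. This
is done with Brownian motion or, alternatively, with point-supported
distributions in $W^{-2,p}$. The potential in $D$ is identified next. Finally,
the equation is checked across $\p D$ by a decay estimate for the current and
a theorem on normal traces. The simplest later proof that we know of is that
of Kohn, Shen, Vogelius and Weinstein \cite[\S4]{KSVW}, which also covers
$n=2$; see also \cite[\S3]{GI}. It has the same stages, and it obtains the
boundedness of the current and the decay of its normal component by
diagonalizing the radial map of the example below. The survey \cite{GKLU2}
lists the removable singularity theorem as one of the two ingredients of the
result.

Two observations shorten the argument. First, the conditions in (\ref{bvp})
allow one to test the equation with a difference of two solutions, however
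degenerate or unbounded $\sigma$ may be. This gives uniqueness in all of
$\Omega$ at once, with no reference to $F$ and no singularity to remove.
Second, the flux through $\p D$ is more easily computed before the blow-up.
There it is the flux of a bounded field through a shrinking sphere, so it
vanishes, and no decay estimate or trace on $\p D$ is needed.

The individual tools are not new. The formula for the solution and the bound on
its gradient come from \cite{GLU}, and the energy argument for uniqueness is
the textbook one. Our formula for the current is the classical Piola transform;
for its use in cloaking see, e.g., \cite{YG}. Weak formulations are pulled back
by $F$ in \cite{GKLU1}, for a different class of solutions, those of finite
energy. The hypothesis (\ref{hyp}) below, with no determinant condition,
appears in the theorem of Astala, Lassas and P\"aiv\"arinta \cite[\S1]{ALP} on
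the equality of the minimal energies in two dimensions.

\section{Counterexamples}

Let $D\subset\subset\Omega$ be open with smooth boundary, let $y\in\Omega$, and
let $F:\oO\setminus\{y\}\to\oO\setminus\oD$ be a $C^\infty$-diffeomorphism that
fixes $\p\Omega$ pointwise. Define $G:\oO\to\oO$ by
\[
G=F^{-1}\ \text{ on }\oO\setminus\oD,\qquad G=y\ \text{ on }\oD .
\]

\begin{theorem}\label{main}
Let $n\ge2$, let $\gamma$ be a regular conductivity, and assume that
\begin{equation}\label{hyp}
dG\ \text{ is bounded on }\ \Omega\setminus\oD .
\end{equation}
Let $\hs$ be any conductivity that equals $F_*\gamma$ in $\Omega\setminus\oD$
and is positive definite in $D$. Then, for every $f\in H^{1/2}(\p\Omega)$,
problem (\ref{bvp}) for $\hs$ has exactly one solution. This solution is
bounded if $f$ is, and $\Lambda_{\hs}=\Lambda_\gamma$.
\end{theorem}

This contains Theorem \ref{glu}. Indeed, whether the first inequality in
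(\ref{old}) is read in terms of quadratic forms or of singular values, it gives
$|dF(x)\xi|\ge c_0|\xi|$ for all $\xi\in\R^n$, and so $\|dG\|\le1/c_0$. The
second inequality in (\ref{old}) is not used.

\medskip\noindent
{\bf Example} (\cite{GLU}). Take $\Omega=B(0,2)$, $D=B(0,1)$, $y=0$ and
\[
F(x)=\Big(1+\frac{|x|}2\Big)\frac x{|x|}.
\]
For $1<|z|<2$ we have $G(z)=2z-2z/|z|$. The symmetric matrix $dG(z)$ has
eigenvalues $2$ and $2-2/|z|$, so (\ref{hyp}) holds.

\medskip
We begin with uniqueness.

\begin{proposition}\label{uniq}
If $\sigma$ is positive definite almost everywhere, then (\ref{bvp}) has at
most one solution.
\end{proposition}

\noindent{\bf Proof.}
The difference $w$ of two solutions lies in $H^1_0(\Omega)$, and
$\int_\Omega\sigma\nabla w\cdot\nabla\varphi=0$ for all
$\varphi\in C_0^\infty(\Omega)$. Since $\sigma\nabla w\in L^2(\Omega)$, we may
let $\varphi\to w$ in $H^1(\Omega)$ and obtain
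$\int_\Omega\sigma\nabla w\cdot\nabla w=0$. Hence $\nabla w=0$ almost
everywhere, and $w=0$. \hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.}
Since $\p D$ has measure zero, Proposition \ref{uniq} applies to $\hs$. Let $u$
be the solution of (\ref{bvp}) for $\gamma$, and put
\[
v=u\circ G .
\]
If $f$ is bounded, so are $u$ and $v$. It remains to show that $v$ solves
(\ref{bvp}) for $\hs$ and has boundary current $\Lambda_\gamma f$.

\smallskip
\emph{Integrability.} For every ball $B\subset\subset\Omega$ centered at $y$,
the set $U=G^{-1}(B)=\Omega\setminus F(\oO\setminus B)$ is open, because
$F(\oO\setminus B)$ is compact. Hence $G$ and $v$ are continuous at the points
of $\oD$. Fix one such ball. In $\Omega\setminus\oD$, the chain rule and
(\ref{push}) give
\begin{equation}\label{piola}
\nabla v=(dG)^T\,(\nabla u)\circ G,\qquad
\hs\nabla v=|\det dG|\,(dG)^{-1}\,(\gamma\nabla u)\circ G .
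\end{equation}
By Cramer's rule, the entries of $|\det dG|\,(dG)^{-1}$ are minors of $dG$ up
to sign, so they are bounded by (\ref{hyp}). As $\nabla u$ is bounded on $B$,
both fields in (\ref{piola}) are bounded on $U\setminus\oD$, say by $L$.

It follows that $|v(a)-v(b)|\le L|a-b|$ for every segment $[a,b]\subset U$. If
the segment misses $\oD$, this is the mean value theorem. Otherwise, apply that
theorem between each endpoint and the nearest point of $[a,b]\cap\oD$, where
$v=u(y)$. Thus $v\in W^{1,\infty}(U)$, and $\hs\nabla v\in L^\infty(U)$ because
$\nabla v=0$ in $D$. Away from $\oD$, the map $G$ is an ordinary change of
variables that fixes $\p\Omega$. Therefore
\[
v\in H^1(\Omega),\qquad \hs\nabla v\in L^2(\Omega),\qquad v|_{\p\Omega}=f .
\]

\emph{The equation and the boundary current.} Let $\varphi\in C^\infty(\oO)$.
The function $\psi=\varphi\circ F$ is smooth on $\oO\setminus\{y\}$, is bounded
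by $\sup|\varphi|$, and equals $\varphi$ on $\p\Omega$. Write $B_r=B(y,r)$, and
let $\nu$ be its outer unit normal. Using (\ref{piola}), the substitution
$z=F(x)$, and then Green's formula for the divergence-free field
$\gamma\nabla u$ on $\Omega\setminus\overline{B}_r$, we get
\begin{align*}
\int_\Omega\hs\nabla v\cdot\nabla\varphi\,dz
&=\lim_{r\to0}\int_{F(\Omega\setminus B_r)}\hs\nabla v\cdot\nabla\varphi\,dz
 =\lim_{r\to0}\int_{\Omega\setminus B_r}\gamma\nabla u\cdot\nabla\psi\,dx\\
&=\langle\Lambda_\gamma f,\varphi|_{\p\Omega}\rangle
 -\lim_{r\to0}\int_{\p B_r}\psi\;\nu\cdot\gamma\nabla u\,dS .
\end{align*}
The last integrand is bounded uniformly for small $r$, and $\p B_r$ has area
$O(r^{n-1})$. Hence
\[
\int_\Omega\hs\nabla v\cdot\nabla\varphi
=\langle\Lambda_\gamma f,\varphi|_{\p\Omega}\rangle .
\]
For $\varphi\in C_0^\infty(\Omega)$ this says that
$\nabla\cdot\hs\nabla v=0$ in $\mathcal D'(\Omega)$, so $v$ solves
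(\ref{bvp}). For general $\varphi$ it says, by (\ref{dn}), that
$\Lambda_{\hs}f=\Lambda_\gamma f$. \hfill$\square$

\medskip
The same proof gives counterexamples with rough hidden regions. The smoothness
of $\p D$ served only to ensure that $\hs$ is positive definite almost
everywhere and that $\nabla v=0$ almost everywhere on $\oD$. The second
property is automatic, since the gradient of a Sobolev function vanishes almost
everywhere on each level set \cite[Lemma 7.7]{GT}. So in Theorem \ref{main} the
set $\oD$ may be replaced by any compact $K\subset\Omega$ for which a map $F$
as above exists, provided that $\hs$ is positive definite almost everywhere on
$K$.

\end{document}
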